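\documentclass{jpsj3}
\usepackage{txfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\Wl}{W_{\rm loss}}

\title{Formulation of Entropy without Carnot Machine and Optimal Law of Entropy Increase from Kelvin-Planck Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\inst{}

\abst{We derive a quantitative law of entropy increase from the Kelvin-Planck principle for a single heat reservoir, assuming neither a Carnot machine nor reversible paths between states.
For simple and compound systems, we obtain one additive entropy whose increase in every adiabatic process is bounded from above and below in terms of the least work lost in undoing the process.
The lower bound is quadratic in the lost work up to a logarithmic factor.
An integral criterion determines exactly which lower bounds of this type follow from the principle; a purely quadratic one does not.
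We also derive strict entropy increase for a class of nonequilibrium states.}

\begin{document}
\maketitle

\section{Introduction}

By how much must entropy increase in a process that is costly to undo?
With ideal machines at hand, the answer is classical.
Without them, even the definition of entropy is a problem, as Lieb and Yngvason stressed in their study of nonequilibrium states~\cite{LY2013}.

We first review the ideal case.
The Kelvin-Planck principle says that the work delivered by a cycle using one heat reservoir, at temperature $T_o$, satisfies
\begin{equation}
W_{\rm cyc}\le 0.\label{eq.KP}
\end{equation}
Izumida~\cite{I2024} derived the law of entropy non-decrease directly from Eq.~(\ref{eq.KP}).
He closes an adiabatic process $A_1\to A_2$ into a cycle by means of reversible adiabatic processes and a Carnot machine.
The work lost in this cycle, $\Wl=-W_{\rm cyc}$, is
\begin{equation}
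T_o(S_2-S_1)=\Wl\ge 0.\label{eq.ideal}
\end{equation}
The entropy $S$ thus both forbids processes and measures the irreversibility of those that occur.
The argument needs a reversible path to every state, as do related constructions~\cite{GB2005,ZB2014}.

Reversible paths are not needed for the mere existence of entropy.
Feinberg and Lavine obtained it from a version of the Kelvin-Planck principle through the Hahn-Banach theorem~\cite{FL1,FL2,FL2026}, a tool also used in Refs.~\cite{G1964,LY1999,F2017}.
The entropy is then in general not unique, however, and of Eq.~(\ref{eq.ideal}) these existence theorems retain only the sign, $S_2-S_1\ge0$.
An entropy that they provide may stay constant in a process with $\Wl>0$.

In this paper, we show that a quantitative law survives when the ideal machines are removed.
We assume that any state can be turned into any other at some finite cost, that heat flows from hot to cold, and that a partition can be removed.
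For each compact range of temperature and molar volume, we then obtain a single additive entropy such that every adiabatic process of $N$ moles with end states in that range obeys
\begin{equation}
\frac{\Wl^2}{160\,NL\,[\log_2(32NL/\Wl)]^2}\le T_o(S_2-S_1)\le \Wl\label{eq.main}
\end{equation}
if $0<\Wl<8NL$.
For larger $\Wl$, the left-hand side is replaced by $\Wl/20$.
The constant $L$ depends on neither the process nor the number of subsystems.
We also characterize the functions of $\Wl$ that can stand on the left-hand side, and we extend strict increase to nonequilibrium states, a direction suggested in Ref.~\cite{I2024}.

\section{Main results}

Section~\ref{sec_entropy} formulates entropy and lost work.
We derive the law of entropy increase for simple and compound systems in Sec.~\ref{sec_compound}, prove its optimality in Sec.~\ref{sec_optimal}, and treat nonequilibrium states in Sec.~\ref{sec_noneq}.

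\subsection{Formulation of entropy without reversible processes}\label{sec_entropy}

Let $\Sigma$ be the set of states of one mole of a substance, and let $u(x)$ be the energy of $x\in\Sigma$.
For now $\Sigma$ is an arbitrary set.
A system of $M$ mutually insulated subsystems, the $j$-th having amount $m_j>0$ and state $x_j$, is written as the formal sum
\begin{equation}
A=\sum_{j=1}^M m_j[x_j].
\end{equation}
It is simple if $M=1$ and compound otherwise.
Its amount is $N=\sum_jm_j$, and its energy is $U=\sum_jm_ju(x_j)$.
We identify $m[x]+m'[x]$ with $(m+m')[x]$, so a wall inside a uniform subsystem costs nothing.

A \emph{process} is a triple $P=(A_1,A_2,Q)$, with $A_1$ and $A_2$ of equal amount, that can actually be carried out.
Its only net effects outside the system are that the heat $Q$ is drawn from the reservoir and the work $U_1-U_2+Q$ is delivered.
The intermediate states are arbitrary.
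We call $P$ adiabatic if $Q=0$.
Equation~(\ref{eq.KP}) states that $Q\le0$ whenever $A_1=A_2$.
We make two assumptions.
\begin{itemize}
\item[(i)] Every $(A,A,0)$ is a process. Processes can be performed in succession or side by side, and their heats add.
\item[(ii)] For all $x,y\in\Sigma$ there is a real number $q(x,y)$ such that $(m[x],m[y],mq(x,y))$ is a process for every $m>0$.
\end{itemize}
The processes in (ii) may be arbitrarily wasteful.

The \emph{lost work} of $P$ is the least net work per copy consumed by a cycle that performs $P$ and then undoes it:
\begin{equation}
\Wl(P)=\inf\left\{-Q-\frac{Q'}{n}\ :\ (nA_2+Z,\ nA_1+Z,\ Q')\ \text{is a process}\right\}.\label{eq.loss}
\end{equation}
Here $n$ is any positive integer, and $Z$ is any auxiliary system, possibly absent.
If all processes can be scaled in size, copies and auxiliary systems are unnecessary (Appendix).
We call $P$ irreversible if $\Wl(P)>0$.

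By an \emph{entropy} we mean an additive function $S(A)=\sum_jm_js(x_j)$ such that $T_o(S_2-S_1)\ge Q$ in every process, where $S_i=S(A_i)$.
In this definition the number $T_o>0$ only fixes the unit.
The existence of an entropy is not assumed.

\begin{proposition}\label{prop}
Under (i), (ii), and Eq.~(\ref{eq.KP}), entropies exist, and every process satisfies
\begin{equation}
\Wl(P)=\max_S\,[\,T_o(S_2-S_1)-Q\,],\label{eq.dual}
\end{equation}
where $S$ runs over all entropies.
\end{proposition}

This is a variant of the Hahn-Banach arguments of Refs.~\cite{FL1,G1964,LY1999,F2017}, and we include its derivation for completeness.
For a finite real combination $\xi=\sum_j\xi_j[x_j]$ with $\sum_j\xi_j=0$, put
\begin{equation}
p(\xi)=\inf\{-Q/n\ :\ n=1,2,\dots,\ (A,B,Q)\ \text{is a process},\ A-B=n\xi\}.
\end{equation}
Assumptions (i) and (ii) give $p<\infty$, and (i) and Eq.~(\ref{eq.KP}) give $p(0)=0$.
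Take processes for $n\xi$ and $n'\xi'$, and run $n'$ copies of the first beside $n$ copies of the second.
This shows $p(\xi+\xi')\le p(\xi)+p(\xi')$.
In particular $p(\xi)+p(-\xi)\ge0$, so $p$ is finite.
For a positive integer $k$, the definition gives $kp(\xi)\le p(k\xi)$, and subadditivity gives the converse.
Hence $p$ is sublinear over the rational numbers.
If $A-B=n(A_2-A_1)$, adding an idle $nA_1$ to $(A,B,Q')$ gives a process of the form in Eq.~(\ref{eq.loss}), with $Z=B$.
Therefore
\begin{equation}
\Wl(P)=p(A_2-A_1)-Q.\label{eq.loss_p}
\end{equation}

The Hahn-Banach theorem for rational vector spaces (see, e.g., the appendix of Ref.~\cite{F2017}) gives, for any $\xi_0$, an additive real function $\ell\le p$ with $\ell(\xi_0)=p(\xi_0)$.
By (ii), the additive function $t\mapsto\ell(t[y]-t[x])$ lies between $tq(x,y)$ and $-tq(y,x)$ for $t>0$.
Being locally bounded, it is linear in the real variable $t$.
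Fix a reference state $x_0$ and put $T_os(x)=\ell([x]-[x_0])$.
Then every process $(A,B,Q)$ satisfies $T_o[S(A)-S(B)]=\ell(A-B)\le p(A-B)\le-Q$, so $S$ is an entropy.
Conversely, the definition of $p$ shows that every entropy satisfies $T_o(S_2-S_1)\le p(A_2-A_1)$.
Choosing $\xi_0=A_2-A_1$ and using Eq.~(\ref{eq.loss_p}), we obtain Eq.~(\ref{eq.dual}).

Let $K$ be the set of functions $h=T_os$ belonging to entropies, normalized by $h(x_0)=0$, and write $h(A)=\sum_jm_jh(x_j)$.
Each $h\in K$ obeys
\begin{equation}
q(x,y)\le h(y)-h(x)\le-q(y,x).\label{eq.bounds}
\end{equation}
Thus countable convex combinations of elements of $K$ converge pointwise and belong to $K$.
For a process of $N$ moles, we put
\begin{equation}
d_P(h)=\frac{h(A_2)-h(A_1)-Q}{N},\qquad w_P=\frac{\Wl(P)}{N}.
\end{equation}
The function $d_P$ is affine and non-negative on $K$, and its maximum is $w_P$.
The maximizer depends on $P$, however.
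Our task is to find one $h$ that serves all processes at once.

\subsection{Derivation for simple and compound systems}\label{sec_compound}

Let the states now be $x=(T,v)$, where the temperature $T$ and the molar volume $v$ range over open intervals, the first of which contains $T_o$.
Any empirical temperature scale may be used.
We take $u(T,v)$ to be twice continuously differentiable, with $c=\partial u/\partial T>0$.
We assume that two spontaneous processes, neither involving work, are available.
\begin{itemize}
\item[(iii)] \emph{Heat conduction.} If $T\ge T_1\ge T_1'\ge T'$ and energy is conserved, the change $m[T,v]+m'[T',v']\to m[T_1,v]+m'[T_1',v']$ is an adiabatic process.
\item[(iv)] \emph{Removal of a partition in contact with the reservoir.} With $\bar v=(mv+m'v')/(m+m')$, the change $m[T_o,v]+m'[T_o,v']\to(m+m')[T_o,\bar v]$ is a process with $Q=U_2-U_1$.
\end{itemize}
Fix a compact rectangle $\Omega=[T_-,T_+]\times[v_-,v_+]\subset\Sigma$ with $T_-\le T_o\le T_+$.
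A process \emph{has end states in} $\Omega$ if all subsystems of $A_1$ and $A_2$ have states in $\Omega$.

\begin{theorem}\label{thm_main}
Assume (i)--(iv) and Eq.~(\ref{eq.KP}).
There is a constant $L>0$, determined by $\Omega$, $u$, and finitely many of the numbers $q(x,y)$, with the following property.
Let $\varphi$ be a non-decreasing function on $[0,\infty)$ with $0\le\varphi(z)\le z$ and
\begin{equation}
\int_0^1\frac{\varphi(z)}{z^3}\,dz<\infty.\label{eq.test}
\end{equation}
Then there are a constant $\kappa>0$, depending only on $\varphi$, and an entropy $S$ such that every process with end states in $\Omega$ satisfies
\begin{equation}
\kappa NL\,\varphi\!\left(\frac{\Wl}{NL}\right)\le T_o(S_2-S_1)-Q\le\Wl.\label{eq.law}
\end{equation}
There is also an entropy for which the lower bound is the left-hand side of Eq.~(\ref{eq.main}) if $0<\Wl<8NL$, and $\Wl/20$ if $\Wl\ge8NL$.
\end{theorem}

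The upper bound holds for every entropy by Eq.~(\ref{eq.dual}).
We derive the lower bound in four steps.

\medskip\noindent\emph{Step 1: Form of the entropies.}
Every $h\in K$ can be written as
\begin{equation}
h(T,v)=u(T_o,v)+g(v)+\int_{T_o}^T\beta(t)\,c(t,v)\,dt,\label{eq.form}
\end{equation}
where $g$ is concave and $\beta$ is non-increasing and independent of $v$.

To see this, put $g(v)=h(T_o,v)-u(T_o,v)$.
The entropy inequality for (iv) is precisely the concavity of $g$.
Next, for temperatures $t_1<t_2\le t_3<t_4$, let one subsystem warm from $t_1$ to $t_2$ while another cools from $t_4$ to $t_3$.
If their amounts are chosen so that energy is conserved, (iii) gives
\begin{equation}
\frac{h(t_2,v)-h(t_1,v)}{u(t_2,v)-u(t_1,v)}\ge\frac{h(t_4,v')-h(t_3,v')}{u(t_4,v')-u(t_3,v')}.\label{eq.slopes}
\end{equation}
Taking $v'=v$ shows that $h$ is concave in $u$ at fixed $v$.
Its right derivative with respect to $u$, denoted by $\beta_v(T)$, is non-increasing and right-continuous in $T$.
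Equation~(\ref{eq.slopes}) also gives $\beta_v(T)\ge\beta_{v'}(T')$ for $T<T'$.
Letting $T'\downarrow T$ and then exchanging $v$ and $v'$, we find $\beta_v=\beta_{v'}$.
Integration yields Eq.~(\ref{eq.form}).

By concavity, the values of $\beta$ on $[T_-,T_+]$ lie between the slopes of two fixed chords, one on each side of that interval.
The same holds for the right derivative $g'$ on $[v_-,v_+]$.
Equation~(\ref{eq.bounds}) bounds these four slopes.
Hence the monotone functions $\beta$ and $g'$ are bounded on these intervals uniformly in $h\in K$, and so are their total variations.

\medskip\noindent\emph{Step 2: A determinant bound.}
Fix $h_0\in K$.
For processes $P_1,\dots,P_n$ with end states in $\Omega$ and for $h_1,\dots,h_n\in K$, define the matrix $E_{kj}=d_{P_k}(h_j)-d_{P_k}(h_0)$.
We claim that there is a constant $L$, independent of $n$ and of these choices, such that
\begin{equation}
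|\det E|\le(L/n)^n.\label{eq.det}
\end{equation}

For $P_k$, write $(A_2-A_1)/N=\sum_i\nu_i[T_i,v_i]$, so that $\sum_i\nu_i=0$ and $\sum_i|\nu_i|\le2$.
Let $\chi$ denote the indicator of a condition.
Equation~(\ref{eq.form}) gives
\begin{align}
E_{kj}={}&\int_{T_-}^{T_+}\Big(\sum_i\nu_i\,c(t,v_i)\,[\chi(t<T_i)-\chi(t<T_o)]\Big)\,(\beta_j-\beta_0)(t)\,dt\nonumber\\
&+\int_{v_-}^{v_+}\Big(\sum_i\nu_i\,\chi(v<v_i)\Big)\,(g_j'-g_0')(v)\,dv.
\end{align}
In each integral the first factor depends only on $k$ and the second only on $j$.
Let $\|f\|$ be the sum of $\sup|f|$ and the total variation of $f$.
The first factors are uniformly bounded in this norm, because $c$ is continuously differentiable on $\Omega$ and $\sum_i|\nu_i|\le2$.
The second factors are uniformly bounded by Step 1.
Working in fixed units, we map the two intervals affinely onto the two halves of $[0,1]$ and obtain
\begin{equation}
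E_{kj}=\int_0^1F_k(t)G_j(t)\,dt,\qquad\|F_k\|\le L_1,\quad\|G_j\|\le L_2.
\end{equation}
The positive constants $L_1$ and $L_2$ do not depend on the number of subsystems.
We put $L=L_1L_2$.

A function $f$ of bounded variation equals $\int\chi(t<x)\,d\mu(x)$ almost everywhere, for a signed measure $\mu$ on $[0,1]$ of total variation at most $\|f\|$.
Let $\mu_k$ and $\mu_j'$ be these measures for $F_k$ and $G_j$.
Then $E_{kj}=\iint\min(x,y)\,d\mu_k(x)\,d\mu_j'(y)$, and multilinearity in rows and columns gives
\begin{equation}
\det E=\int\det[\min(x_k,y_j)]\prod_{k=1}^nd\mu_k(x_k)\prod_{j=1}^nd\mu_j'(y_j).\label{eq.multi}
\end{equation}
Now $\min(x,y)$ is the inner product of the indicators of $[0,x)$ and $[0,y)$.
The Cauchy-Schwarz inequality for Gram determinants therefore gives
\begin{equation}
\big(\det[\min(x_k,y_j)]\big)^2\le\det[\min(x_k,x_l)]\,\det[\min(y_j,y_l)].
\end{equation}
With the $x_k$ in increasing order, the first determinant on the right equals $x_1(x_2-x_1)\cdots(x_n-x_{n-1})$.
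This is at most $n^{-n}$ by the inequality of arithmetic and geometric means, and the same bound holds for the second determinant.
The integrand in Eq.~(\ref{eq.multi}) is thus at most $n^{-n}$ in absolute value, which proves Eq.~(\ref{eq.det}).

\medskip\noindent\emph{Step 3: An entropy for one scale of lost work.}
For each $\delta>0$ there is an $h^{(\delta)}\in K$ such that every $P$ with end states in $\Omega$ satisfies
\begin{equation}
d_P(h^{(\delta)})\ge\frac{w_P-2\delta}{1+4L/\delta}.\label{eq.scale}
\end{equation}

We use the maximal-volume idea from matrix approximation~\cite{GZT1997,GT2001}.
Assign to a selection $(P_1,\dots,P_n;h_1,\dots,h_n)$ the value $|\det E|/\delta^n$, and to the empty selection the value $1$.
By Eq.~(\ref{eq.det}), the supremum $\Lambda$ of all values is finite.
Choose a selection whose value is at least $\max(1,\Lambda/2)$.
Then $E$ is invertible, and Eq.~(\ref{eq.det}) implies $n\le L/\delta$.

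Take any $h\in K$ and any $P$ with end states in $\Omega$.
Let $\gamma_1,\dots,\gamma_n$ solve $\sum_jE_{kj}\gamma_j=d_{P_k}(h)-d_{P_k}(h_0)$.
Replacing $h_j$ by $h$ can at most double the value of the selection, so Cramer's rule gives $|\gamma_j|\le2$.
Appending the pair $(P,h)$ can also at most double the value, and it multiplies the determinant by a Schur complement.
Hence
\begin{equation}
\Big|\,d_P(h)-d_P(h_0)-\sum_{j=1}^n\gamma_j\,[d_P(h_j)-d_P(h_0)]\,\Big|\le2\delta.
\end{equation}
(For $n=0$ the sum is empty.)
Since $d_P\ge0$ on $K$, it follows that
\begin{equation}
d_P(h)\le2\delta+(2n+1)\,d_P(h_0)+2\sum_{j=1}^nd_P(h_j)=2\delta+(4n+1)\,d_P(h^{(\delta)}),
\end{equation}
where $h^{(\delta)}=[(2n+1)h_0+2\sum_{j=1}^nh_j]/(4n+1)$.
This element of $K$ depends on neither $P$ nor $h$.
Maximizing over $h$ gives Eq.~(\ref{eq.scale}).

\medskip\noindent\emph{Step 4: Superposition of scales.}
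Put $\delta_k=2^{-k}L$ and $h=\sum_{k\ge0}\lambda_kh^{(\delta_k)}$, with $\lambda_k\ge0$ and $\sum_k\lambda_k=1$.
Then $h\in K$, and $d_P(h)\ge\lambda_kd_P(h^{(\delta_k)})$ for every $k$.
With $z=w_P/L$ and $1+4\cdot2^k\le5\cdot2^k$, Eq.~(\ref{eq.scale}) yields
\begin{equation}
\frac{d_P(h)}{L}\ge
\begin{cases}
\frac{2}{5}\lambda_k4^{-k}&\text{if }2^{2-k}\le z<2^{3-k},\ k\ge0,\\[2pt]
\frac{1}{10}\lambda_0z&\text{if }z\ge4.
\end{cases}\label{eq.cases}
\end{equation}
Choose $\lambda_0=10\kappa$ and $\lambda_k=\frac52\kappa\,4^k\varphi(2^{3-k})$ for $k\ge1$.
Because $\varphi$ is monotone, Eq.~(\ref{eq.test}) is equivalent to the convergence of $\sum_k4^k\varphi(2^{3-k})$.
We can therefore fix $\kappa>0$ by $\sum_k\lambda_k=1$.
Equation~(\ref{eq.cases}) now gives $d_P(h)\ge\kappa L\varphi(z)$ for all $z>0$, and the case $z=0$ is trivial.
This is Eq.~(\ref{eq.law}).

For the explicit bound, choose $\lambda_k=1/[(k+1)(k+2)]$ instead.
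In the first case of Eq.~(\ref{eq.cases}), we have $4^{-k}>z^2/64$ and $k+2<\log_2(32/z)$, which gives Eq.~(\ref{eq.main}).
The second case gives $\Wl/20$.
This completes the derivation of Theorem~\ref{thm_main}.

One entropy can also serve all compact rectangles at once.
Exhaust $\Sigma$ by a sequence of rectangles and average the corresponding entropies with weights $2^{-l}$, $l\ge1$.
The constant $\kappa$ then depends on the rectangle.

\subsection{Optimality of the bound}\label{sec_optimal}

The convergence condition in Theorem~\ref{thm_main} cannot be weakened.

\begin{theorem}\label{thm_opt}
There are a model satisfying (i)--(iv) and Eq.~(\ref{eq.KP}), and a rectangle $\Omega$, with the following property.
Let $\varphi\ge0$ be non-decreasing, and let $\kappa,L>0$.
If some additive function $S(A)=\sum_jm_js(x_j)$ satisfies the lower bound in Eq.~(\ref{eq.law}) for all adiabatic processes with end states in $\Omega$, then Eq.~(\ref{eq.test}) holds.
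\end{theorem}

In suitable units, take $0<T<4$, $v>0$, $u=T$, $T_o=2$, and $\Omega=[1,3]\times[1,2]$.
Let $J$ run over the dyadic intervals $[i2^{-k},(i+1)2^{-k}]\subset[0,1]$.
For $J=[t_0,t_2]$ with midpoint $t_1$, define the concave functions
\begin{gather}
f_J(t)=-|t-t_1|,\qquad\tilde f_J(t)=-\tfrac12\big(|t-t_0|+|t-t_2|\big),\\
h_J(T,v)=T-\frac{(T-2)^2}{16}+\frac{f_J(T-1)+\tilde f_J(T-2)}{4}+\ln v.
\end{gather}
The slope of $h_J$ in $T$ lies between $1/4$ and $7/4$.
We declare a triple $(A,B,Q)$ with equal amounts to be a process exactly when $h_J(B)-h_J(A)\ge Q$ for all $J$.
Then (i) and Eq.~(\ref{eq.KP}) are immediate, the bound on the slopes gives (ii), and concavity in $T$ and in $v$ gives (iii) and (iv).
Each $h_J/T_o$ is an entropy.
The model also permits scaling, stirring, and thermal contact with the reservoir; the last holds because the slope is at least $1$ below $T_o$ and at most $1$ above it.

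Write $\Delta_Jf=f(t_1)-\frac12[f(t_0)+f(t_2)]$.
The difference $f_{J'}-\tilde f_{J'}$ is the Faber-Schauder hat function, supported on $J'$ and of height $|J'|/2$.
If $J$ is strictly contained in $J'$, the hat is affine on $J$.
If $J$ is not contained in $J'$, the hat vanishes at $t_0$, $t_1$, and $t_2$.
Therefore $\Delta_J(f_{J'}-\tilde f_{J'})=\frac12|J|\,\delta_{JJ'}$.

We now fix $v=1$, omit it from the notation, and consider the one-mole systems
\begin{align}
A_1^J&=\tfrac14[1+t_0]+\tfrac14[1+t_2]+\tfrac12[2+t_1],\nonumber\\
A_2^J&=\tfrac12[1+t_1]+\tfrac14[2+t_0]+\tfrac14[2+t_2].
\end{align}
In going from $A_1^J$ to $A_2^J$, two cold subsystems equalize while a hot one splits.
The polynomial part of $h_{J'}$ has the same total on both systems.
Moreover, $f_{J'}(T-1)$ is affine on $[2,3]$, and $\tilde f_{J'}(T-2)$ is affine on $[1,2]$.
Hence
\begin{equation}
h_{J'}(A_2^J)-h_{J'}(A_1^J)=\frac18\Delta_J(f_{J'}-\tilde f_{J'})=\frac{|J|}{16}\,\delta_{JJ'}.\label{eq.biorth}
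\end{equation}
Thus $P_J=(A_1^J,A_2^J,0)$ is a process, and Eq.~(\ref{eq.dual}) gives $\Wl(P_J)\ge|J|/16$.

For any finite family $\mathcal F$ of dyadic intervals, the change
\begin{equation}
\sum_{J\in\mathcal F}\frac{16}{|J|}A_2^J+4[1]\ \longrightarrow\ \sum_{J\in\mathcal F}\frac{16}{|J|}A_1^J+4[2]\label{eq.undo}
\end{equation}
is also an adiabatic process with end states in $\Omega$.
Indeed, by Eq.~(\ref{eq.biorth}) the change of the sum lowers each $h_{J'}$ by at most $1$, while warming the four extra moles raises it by at least $1$.
The function $S$ in the theorem cannot decrease in this process, so
\begin{equation}
\sum_{J\in\mathcal F}\frac{16}{|J|}\,[S(A_2^J)-S(A_1^J)]\le4\,[s(2)-s(1)].
\end{equation}
The right-hand side does not depend on $\mathcal F$.
There are $2^k$ intervals of length $2^{-k}$, so the lower bound for the processes $P_J$ implies
\begin{equation}
\sum_{k\ge0}4^k\,\varphi\!\left(\frac{2^{-k}}{16L}\right)<\infty.
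\end{equation}
For monotone $\varphi$ this is equivalent to Eq.~(\ref{eq.test}), which proves Theorem~\ref{thm_opt}.

In particular, a bound behaving as $z^2/[\ln(1/z)]^\alpha$ for small $z$ follows from our assumptions if and only if $\alpha>1$.

\subsection{Derivation for nonequilibrium states}\label{sec_noneq}

We return to an arbitrary set $\Sigma$ and drop (iii) and (iv).
The least work per mole lost in a round trip between two states,
\begin{equation}
\rho(x,y)=p([x]-[y])+p([y]-[x]),
\end{equation}
is a pseudometric, since $p$ is subadditive and $p(0)=0$.

\begin{theorem}\label{thm_noneq}
Assume (i), (ii), and Eq.~(\ref{eq.KP}).
Suppose that $\Sigma$ is the union of sets $\Omega_1\subset\Omega_2\subset\cdots$, each totally bounded with respect to $\rho$.
Then there are one entropy $S$ and non-decreasing functions $\varphi_l$, positive on $(0,\infty)$, such that
\begin{equation}
N\varphi_l(\Wl/N)\le T_o(S_2-S_1)-Q\le\Wl
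\end{equation}
for every process with end states in $\Omega_l$.
In particular, an adiabatic process increases $S$ strictly if and only if it is irreversible.
\end{theorem}

The hypothesis holds, for instance, if the states form an open subset of $\mathbb R^d$, with internal variables among the coordinates, and $\rho(x,y)\to0$ as $y\to x$.

To derive the theorem, fix $h_0\in K$.
Every $h\in K$ obeys $h(y)-h(x)\le p([y]-[x])$.
Hence $h-h_0$ is $1$-Lipschitz with respect to $\rho$, and it vanishes at $x_0$.
By the Arzel\`a-Ascoli theorem, for each $l,k\ge1$ there is a subset of $K$, of finite size $n_{lk}$, that approximates every $h\in K$ within $1/k$ uniformly on $\Omega_l$.
Let $h_{lk}$ be its arithmetic mean.
For $P$ with end states in $\Omega_l$, approximating a maximizer of $d_P$ and using $d_P\ge0$ gives $w_P\le2/k+n_{lk}\,d_P(h_{lk})$.
The entropy with $T_os=\sum_{l,k\ge1}2^{-l-k}h_{lk}$ then has the required property, with
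\begin{equation}
\varphi_l(w)=\sup_{k\ge1}\frac{2^{-l-k}}{n_{lk}}\max\left(w-\frac2k,\,0\right).
\end{equation}
The last assertion follows because every process has finitely many subsystems, and so has end states in some $\Omega_l$.

\section{Discussion}

\subsection{Izumida and Gyftopoulos-Beretta entropies}

Suppose that the reversible operations of Ref.~\cite{I2024} are available.
Then (ii) holds with $q(x,y)=-q(y,x)=T_o\int_x^y\delta Q/T$, where the integral refers to one mole and $T$ is the absolute temperature.
By Eq.~(\ref{eq.bounds}), $K$ consists of a single element.
It is Izumida's entropy, which agrees with those of Clausius and of Gyftopoulos and Beretta~\cite{GB2005}.
Equation~(\ref{eq.dual}) then reduces to Eq.~(\ref{eq.ideal}) for both simple and compound systems.

The same equality holds when these operations can be approximated arbitrarily well.
Theorem~\ref{thm_main} is therefore of interest when the available operations have irreducible losses.
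In that case the entropy it provides is in general not unique, and $L$ depends on those operations.

\subsection{Lieb-Yngvason and Feinberg-Lavine entropies}

Lieb and Yngvason~\cite{LY2013} extend the equilibrium entropy to two non-decreasing functions $S_-$ and $S_+$, which need not be additive.
They show that a single extension cannot characterize adiabatic accessibility unless all states are comparable.
Our results are consistent with this.
A single additive entropy does not decide which changes are possible, but it can detect the irreversibility of every change that occurs.

Accessibility is governed by the whole set $K$.
Suppose that processes can be scaled and that work can be dissipated into the reservoir.
If $\min_{h\in K}[h(B)-h(A)]=-p(A-B)$ is positive, the Appendix provides a process from $A$ to $B$ with $Q>0$, and returning this heat makes it adiabatic.
If the minimum is negative, no adiabatic process exists.
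This criterion is of the kind established by Fritz~\cite{F2017}.

Feinberg and Lavine~\cite{FL1,FL2,FL2026} assume a compact state space and impose the Kelvin-Planck principle on the closure of the cone of processes.
They allow general heat sources and obtain a temperature function as well as an entropy.
We treat one reservoir and use the plain principle together with (ii).
Table~\ref{table} compares the conclusions.

\begin{table}[t]
\centering
\begin{tabular}{lll}\hline
Approach & Reversible paths & Law for adiabatic processes\\ \hline\hline
Izumida~\cite{I2024} & Between all states & $T_o(S_2-S_1)=\Wl$\\
Lieb and Yngvason~\cite{LY2013} & Between equilibrium states & $S_\pm$ do not decrease\\
Feinberg and Lavine~\cite{FL1} & Not required & $S_2-S_1\ge0$\\
This study & Not required & Eq.~(\ref{eq.law}), with optimal $\varphi$\\ \hline
\end{tabular}
\caption{Forms of the entropy law and the reversible paths on which they rely.}\label{table}
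\end{table}

Two further precedents should be mentioned.
Averaging countably many monotone functions to obtain a strictly monotone one is a standard device in utility theory~\cite{DMO2004}, and Theorem~\ref{thm_noneq} is a uniform version of it.
Also, if $K$ has finite dimension $d$, the Minkowski-Radon inequality~\cite{BF1934} shows that its centroid satisfies $d_P\ge w_P/(d+1)$.
In thermodynamics, however, $K$ can be infinite dimensional, since $\beta(T)$ is an undetermined function.
To our knowledge, neither the lower bound of Theorem~\ref{thm_main} nor its converse has been given before.
Known lower bounds on dissipation, such as those based on thermodynamic length~\cite{SB1983} or relative entropy~\cite{RW2014}, start from an entropy that is already given.

\subsection{Cost of creating nonuniformity with an imperfect machine}

Reference~\cite{I2024} interprets entropy through the extra work needed to create nonuniformity.
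We examine how this changes for an imperfect machine.
Consider an ideal gas with constant molar heat capacity $c$ and absolute temperature $T$.
Let the processes be generated by (iii), (iv), reversible volume changes at $T_o$, and a machine working at fixed volume.
The machine releases $a(T)\delta q$ to the reservoir when it removes the heat $\delta q$ from a subsystem at $T$.
It draws $b(T)\delta q$ from the reservoir when it supplies $\delta q$.
We take $a$ and $b$ continuous and non-increasing, with $b\le T_o/T\le a$; a Carnot machine has $a=b$.

Let $R$ be the gas constant.
Checking each generating process shows that
\begin{equation}
h(T,v)=c\int_{T_o}^T\beta(t)\,dt+RT_o\ln v
\end{equation}
defines an entropy for every non-increasing $\beta$ with $b\le\beta\le a$.
Let two halves of the gas, at temperatures $T\pm\tau$, equalize by conduction.
Restoring them with the machine costs
\begin{equation}
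\Wl=\frac{Nc}{2}\left[\int_{T-\tau}^Ta(t)\,dt-\int_T^{T+\tau}b(t)\,dt\right]=\frac{Nc}{2}[a(T)-b(T)]\,\tau+o(\tau).
\end{equation}
No cheaper restoration exists, because the entropy with $\beta=a$ below $T$ and $\beta=b$ above $T$ attains this value in Eq.~(\ref{eq.dual}).
By contrast, the Clausius entropy increases by
\begin{equation}
S_2-S_1=-\frac{Nc}{2}\ln\left(1-\frac{\tau^2}{T^2}\right)=\frac{Nc\,\tau^2}{2T^2}+O(\tau^4).
\end{equation}
Where $a>b$, the entropy increase is thus quadratic in the cost of recreating the nonuniformity.

No other entropy does better at all temperatures.
By Eq.~(\ref{eq.form}), any entropy satisfies $T_o(S_2-S_1)\le\frac12Nc\tau[\beta(T-\tau)-\beta(T+\tau)]$ in this process.
Divide a fixed compact temperature range on which $a>b$ into intervals of width $2\tau$.
The drops of $\beta$ over these intervals have a bounded sum, so one of them is $O(\tau)$, and there $S_2-S_1=O(\tau^2)$.
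The exponent $2$ in Eq.~(\ref{eq.main}) is therefore forced already by ordinary heat conduction with an imperfect machine.
The model of Sec.~\ref{sec_optimal} is needed only for the logarithm.

\section{Conclusion}

We obtained the law of entropy increase, Eq.~(\ref{eq.law}), from the Kelvin-Planck principle without a Carnot machine or reversible paths.
A single additive entropy bounds the lost work of every process from both sides, uniformly in the number of subsystems, and Eq.~(\ref{eq.test}) is the exact condition on the lower bound.
With ideal machines, the result of Ref.~\cite{I2024} is recovered.
For nonequilibrium states we obtained strict increase with a uniform positive lower bound, but we did not determine its optimal form.
How that form depends on the internal variables and their relaxation processes remains open.

\appendix
\section{Proof that copies and auxiliary systems are unnecessary for scalable processes}

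Suppose that $(\lambda A,\lambda B,\lambda Q)$ is a process for every $\lambda>0$ whenever $(A,B,Q)$ is.
We show that, for $A$ and $B$ of equal amount,
\begin{equation}
p(A-B)=\inf\{-Q\ :\ (A,B,Q)\ \text{is a process}\}.\label{eq.single}
\end{equation}
By Eq.~(\ref{eq.loss_p}), one may then take $n=1$ and omit $Z$ in Eq.~(\ref{eq.loss}).
The argument adapts the cancellation law of Ref.~\cite{LY1999}.

The left-hand side of Eq.~(\ref{eq.single}) is at most the right-hand side by definition.
Conversely, let $(A',B',Q)$ be a process with $A'-B'=n(A-B)$.
Adding an idle $nB$ and scaling by $1/n$ gives the process $(A+Z,B+Z,Q/n)$ with $Z=B'/n$.
Scale it by $1/k$ and apply it in turn to $k$ equal portions of $A$, reusing the auxiliary system.
This gives
\begin{equation}
(A+Z/k,\ B+Z/k,\ Q/n).\label{eq.small}
\end{equation}
Choose $\varepsilon=O(1/k)$ so that $\varepsilon A$ and $Z/k$ have the same amount, and take $k$ large enough that $\varepsilon<1$.
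By (ii), we can turn $\varepsilon A$ into $Z/k$ with heat $O(1/k)$.
We then convert $(1-\varepsilon)A$ into $(1-\varepsilon)B$ by the process in Eq.~(\ref{eq.small}) scaled by $1-\varepsilon$.
Finally, we turn $Z/k$ into $\varepsilon B$, again with heat $O(1/k)$.
The result is a process from $A$ to $B$ whose heat tends to $Q/n$ as $k\to\infty$.
This proves Eq.~(\ref{eq.single}).

\begin{thebibliography}{99}
\bibitem{LY2013} E. H. Lieb and J. Yngvason, Proc. R. Soc. A \textbf{469}, 20130408 (2013).
\bibitem{I2024} Y. Izumida, arXiv:2411.07438.
\bibitem{GB2005} E. P. Gyftopoulos and G. P. Beretta, \textit{Thermodynamics: Foundations and Applications} (Dover, Mineola, 2005).
\bibitem{ZB2014} E. Zanchini and G. P. Beretta, Entropy \textbf{16}, 1547 (2014).
\bibitem{FL1} M. Feinberg and R. B. Lavine, arXiv:2308.08636.
\bibitem{FL2} M. Feinberg and R. B. Lavine, arXiv:2308.10676.
\bibitem{FL2026} M. Feinberg and R. B. Lavine, arXiv:2604.22717.
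\bibitem{G1964} R. Giles, \textit{Mathematical Foundations of Thermodynamics} (Pergamon, Oxford, 1964).
\bibitem{LY1999} E. H. Lieb and J. Yngvason, Phys. Rep. \textbf{310}, 1 (1999).
\bibitem{F2017} T. Fritz, Math. Struct. Comput. Sci. \textbf{27}, 850 (2017); arXiv:1504.03661.
\bibitem{GZT1997} S. A. Goreinov, N. L. Zamarashkin, and E. E. Tyrtyshnikov, Math. Notes \textbf{62}, 515 (1997).
\bibitem{GT2001} S. A. Goreinov and E. E. Tyrtyshnikov, Contemp. Math. \textbf{280}, 47 (2001).
\bibitem{DMO2004} J. Dubra, F. Maccheroni, and E. A. Ok, J. Econ. Theory \textbf{115}, 118 (2004).
\bibitem{BF1934} T. Bonnesen and W. Fenchel, \textit{Theorie der konvexen K\"orper} (Springer, Berlin, 1934).
\bibitem{SB1983} P. Salamon and R. S. Berry, Phys. Rev. Lett. \textbf{51}, 1127 (1983).
\bibitem{RW2014} D. Reeb and M. M. Wolf, New J. Phys. \textbf{16}, 103011 (2014).
\end{thebibliography}
\end{document}
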